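# Fleck's congruence for random sums of roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a prime and let $\zeta_p=e^{2\pi i/p}$. Fleck's congruence reflects the divisibility of a sum $\sum_{a=0}^{p-1}c_a\zeta_p^a$ by $(1-\zeta_p)^n$. We determine how such sums are distributed modulo $(1-\zeta_p)^n$ on the exponential scale. If the $c_a$ are independent copies of an integer-valued random variable with largest atom $\beta$, then the most likely residue class has probability
$$e^{o(p)}\max\{\beta^p,\,p^{-n}\},$$
uniformly in $n$. The transition occurs at $n\asymp p/\log p$, far beyond the range of Weil's estimate. We also obtain the expected bound, up to a factor $p^{o(k)}$, for Vinogradov's system modulo $p$ in degree $k=p^{1-o(1)}$. Finally, we prove the Gaussian heuristic, up to a factor $e^{o(p)}$, for a range of the lattices spanned by Fleck's sums.

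*2020 Mathematics Subject Classification.* Primary 11T23; Secondary 11B65, 11H31, 11L07, 11R18, 94B35.

## 1. Introduction and main results

Let $p$ be an odd prime, let $n\in\mathbb Z^+$ and $r\in\mathbb Z$, and put
$$C_p(n,r)=\sum_{k\equiv r\ (\mathrm{mod}\ p)}\binom nk(-1)^k .$$
A congruence found by A. Fleck in 1913 (cf. [D, p. 274]) states that $p^b$ divides $C_p(n,r)$, where $b=\lfloor (n-1)/(p-1)\rfloor$. Sun and Wan [SW] showed that the quotient is congruent modulo $p$ to a polynomial in $r$ of degree $\{-n\}_{p-1}$. Here $\{a\}_m$ is the least nonnegative residue of $a$ modulo $m$.

Write $\zeta_q=e^{2\pi i/q}$ and $\lambda=1-\zeta_p$. Then
$$\sum_{r=0}^{p-1}C_p(n,r)\zeta_p^r=\lambda^n,$$
and $\lambda^{p-1}/p$ is a unit of $\mathbb Z[\zeta_p]$. Fleck's congruence and the upper bound on the degree hold for all integers $c_0,\ldots,c_{p-1}$ with sum zero such that $\lambda^n\mid\sum_rc_r\zeta_p^r$. The binomial sums are very large, and this paper concerns the corresponding question for small coefficients: how many sums $\sum_r c_r\zeta_p^r$ can lie in one residue class modulo $\lambda^n$? For $n<p$ this amounts to prescribing $n$ power sums modulo $p$ (Lemma 2.1).

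Let $X$ be an integer-valued random variable, and let $X_0,X_1,\ldots$ be independent copies of it. For a power $q$ of $p$, set
$$Q_q(n)=\max_{\alpha\in\mathbb Z[\zeta_q]}\mathbb P\bigg(\sum_{a=0}^{q-1}X_a\zeta_q^a\equiv\alpha\ \ (\mathrm{mod}\ (1-\zeta_q)^n)\bigg).$$
If $\beta=\max_c\mathbb P(X=c)$, then $Q_p(n)\geq\max\{\beta^p,p^{-n}\}$, because there are only $p^n$ residue classes.

Upper bounds are known at the two ends of the range. Counting results that rest on the estimates of Weil and Deligne, such as those in [LMRW], [GPP] and [W], allow at most about $\sqrt p$ power sums. At the other end, the recent list-decoding theorem of Brakensiek, Chen, Putterman, Zhang and Zheng [BCPZZ], in the form given by Jeronimo [J], yields $Q_p(n)\leq p^{O(1)}\beta^p$ when $X$ is bounded and $n/p$ is bounded away from zero. The two lower bounds cross at $n\asymp p/\log p$, which lies in neither range.

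Throughout, $\log$ is the natural logarithm, and
$$E_p(m)=p^{19}\Big(\frac{e^{15}\,p\log p}{m}\Big)^m\qquad(1\leq m\leq p-1).$$
This increases with $m$. It is $e^{o(p)}$ if $m=o(p/\log\log p)$, and it is $p^{o(m)}$ if $m=p^{1-o(1)}$.

In our first theorem $X$ is arbitrary and may depend on $p$.

**Theorem 1.1.** *Let $p>100$ be a prime and let $n\in\mathbb Z^+$. Set $b=\lfloor(n-1)/(p-1)\rfloor$, $m=n-b(p-1)$ and $\beta_j=\max_c\mathbb P(X\equiv c\ (\mathrm{mod}\ p^j))$. Then*
$$M\leq Q_p(n)\leq p^bE_p(m)\,M,\qquad\text{where}\quad M=\max\{\beta_{b+1}^{\,p},\ \beta_b^{\,p}\,p^{-m}\}.\tag{1.1}$$

For a fixed distribution this determines the exponential rate for all $n$, and for prime power moduli as well.

**Corollary 1.1.** *Fix $X$, and let $\beta=\max_c\mathbb P(X=c)$. As $p\to\infty$,*
$$Q_q(n)=e^{o(q)}\max\{\beta^q,\,p^{-n}\}\tag{1.2}$$
*uniformly in $n\geq0$ and in the power $q$ of $p$. If the characteristic function of $X$ is nonnegative, then*
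$$\mathbb P\bigg(\mathrm{ord}_p\sum_{a=0}^{q-1}X_a\zeta_q^a\geq\frac n{\varphi(q)}\bigg)=e^{o(q)}\max\{\beta^q,\,p^{-n}\}.\tag{1.3}$$

*Proof.* We may assume $\beta<1$. Let $n_0=\lceil p\log(1/\beta)/\log p\rceil$, which is less than $p$ for large $p$. We have $E_p(n_0)=e^{o(p)}$ and $\beta\leq\beta_1\leq\beta+\mathbb P(|X|>p/2)$. So (1.1) gives (1.2) for $q=p$ and $n\leq n_0$. For $n>n_0$, use $\beta^p\leq Q_p(n)\leq Q_p(n_0)$.

Now let $q=hp$. The ring $\mathbb Z[\zeta_q]$ is free over $\mathbb Z[\zeta_p]$ with basis $1,\zeta_q,\ldots,\zeta_q^{h-1}$, and $(1-\zeta_q)^h/\lambda$ is a unit. Since
$$\sum_{a=0}^{q-1}X_a\zeta_q^a=\sum_{i=0}^{h-1}\zeta_q^i\sum_{j=0}^{p-1}X_{i+hj}\zeta_p^j,$$
we get $Q_q(hl)=Q_p(l)^h$ for every $l\geq0$. As $Q_q(n)$ is nonincreasing in $n$ and $p^h=e^{o(q)}$, (1.2) follows.

If the characteristic function is nonnegative, the law of the sum modulo $(1-\zeta_q)^n$ has nonnegative Fourier coefficients. It is then largest at $0$, which gives (1.3). $\square$

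*Remark.* Some hypothesis is needed for (1.3). A sum with coefficients $\pm1$ is divisible by $\lambda$ only if all $p$ signs agree. For $q=p$ and $n<p$, the event in (1.3) says that the circulant matrix with first row $X_0,\ldots,X_{p-1}$ has corank at least $n$ modulo $p$.

The next corollary concerns the moment subset sum problem of [LMRW].

**Corollary 1.2.** *For $1\leq k\leq p-2$, consider the map that sends $A\subseteq\mathbb F_p$ to $(\sum_{a\in A}a^j)_{1\leq j\leq k}\in\mathbb F_p^k$. Uniformly in $k$, its largest fibre has $e^{o(p)}\max\{1,2^p/p^k\}$ elements, and its image has $e^{o(p)}\min\{2^p,p^k\}$ elements.*

*Proof.* Let $X$ be uniform on $\{0,1\}$. By Lemma 2.1, the size of the largest fibre lies between $2^pQ_p(k+1)$ and $p\,2^pQ_p(k+1)$. Now apply (1.2). The assertion about the image follows. $\square$

For $g\in\mathbb F_p[x]$, let $S(g)=\sum_{a\in\mathbb F_p}\zeta_p^{g(a)}$. Weil's bound for $S(g)$ is trivial when $\deg g\geq\sqrt p+1$. Nevertheless, the exponential moments of these sums can be found in every degree. Let $I_0(t)=\frac1{2\pi}\int_0^{2\pi}e^{t\cos\theta}d\theta$.

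**Corollary 1.3.** *Fix $t>0$. Uniformly for $1\leq n\leq p-1$,*
$$\frac1{p^n}\sum_{\deg g<n}e^{t\,\mathrm{Re}\,S(g)}=e^{o(p)}\max\{I_0(t)^p,\ e^{tp}p^{-n}\}.\tag{1.4}$$

*Proof.* Let $X$ be the difference of two independent Poisson variables of mean $t/2$. Its characteristic function is $e^{t(\cos\theta-1)}>0$, so $\beta=\mathbb P(X=0)=e^{-t}I_0(t)$. Also,
$$e^{t\,\mathrm{Re}\,S(g)}=e^{tp}\,\mathbb E\,\zeta_p^{\sum_aX_ag(a)}.$$
By orthogonality and Lemma 2.1, the average over $g$ equals $e^{tp}\,\mathbb P(\lambda^n\mid\sum_aX_a\zeta_p^a)$. Apply (1.3). $\square$

The first term in (1.4) is what $p$ independent random phases would give. The second is the contribution of $g=0$.

We turn to the ordinary moments. Let $J_{s,k}$ be the number of solutions in $\mathbb F_p$ of Vinogradov's system
$$x_1^j+\cdots+x_s^j=y_1^j+\cdots+y_s^j\qquad(1\leq j\leq k),$$
and let $D_s$ be the number of solutions in which $y$ is a permutation of $x$. Newton's identities, as used by Mordell [M], give $J_{s,k}\leq k!\,p^{2s-k}$ for $s\geq k$ and $k<p$. When $k=p^{1-o(1)}$, the factor $k!$ cancels almost all of the saving $p^{-k}$. Our second theorem recovers it.

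**Theorem 1.2.** *Let $p>100$ be a prime and let $1\leq k,s\leq p-1$. Then*
$$\max\{D_s,\,p^{2s-k}\}\leq J_{s,k}\leq E_p(k)\max\{D_s,\,p^{2s-k}\}.\tag{1.5}$$
*In particular, $J_{s,k}=p^{o(k)}(D_s+p^{2s-k})$ if $k=p^{1-o(1)}$.*

**Corollary 1.4.** *Fix $0<\varepsilon<1/4$ and let $k=\lfloor p^{1-\varepsilon}\rfloor$. Among the $p^k$ polynomials $g$ with $\deg g\leq k$ and $g(0)=0$, all but at most $p^{(3\varepsilon+o(1))k}$ satisfy $|S(g)|<p^{1-\varepsilon^2}$.*

*Proof.* Take $s=\lceil k/\varepsilon\rceil$. Then $D_s\leq(sp)^s=p^{2s-k+o(k)}$ and $E_p(k)=p^{(\varepsilon+o(1))k}$. Hence
$$\sum_g|S(g)|^{2s}=p^kJ_{s,k}\leq p^{2s+(\varepsilon+o(1))k}.$$
Divide by $p^{2s(1-\varepsilon^2)}$. $\square$

Mordell's bound gives the exponent $1-\varepsilon+2\varepsilon^2$ here in place of $3\varepsilon$.

Our last theorem returns to Fleck's sums. The cyclic shifts of $(C_p(n,0),\ldots,C_p(n,p-1))$ span a lattice $\mathcal L_n$ of covolume $p^{n-1/2}$ in the hyperplane
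$$H=\{z\in\mathbb R^p:z_0+\cdots+z_{p-1}=0\}.$$
This is Craig's lattice (cf. [CS, Chapter 8]). Short vectors of these and closely related lattices are studied in [BP], [W], [LK], [BHLS] and [DNR].

Let $N_n(R)$ be the largest number of points of $\mathcal L_n$ in a closed ball of radius $R$ in $H$. Let $V_n(R)$ be the volume of such a ball divided by $p^{n-1/2}$. The *Gaussian heuristic* predicts that $N_n(R)$ is about $\max\{1,V_n(R)\}$. For general lattices without dense sublattices, the reverse Minkowski theorem [RS] gives this with a loss of $(\log p)^{O(p)}$.

**Theorem 1.3.** *Let $p\to\infty$, let $n=n(p)\in\mathbb Z^+$, and suppose that $m=\{n\}_{(p-1)/2}$ satisfies*
$$\frac{m\log p}{p}\to\infty\qquad\text{and}\qquad\frac{m\log\log p}{p}\to0 .$$
*Then, uniformly for $R>0$,*
$$\max\{1,V_n(R)\}\leq N_n(R)\leq e^{o(p)}\max\{1,V_n(R)\}.\tag{1.6}$$

*Remark.* Some restriction on $m$ is necessary. For $n=1$, the radius with $V_1(R)=1$ satisfies $R^2\sim p/(2\pi e)$. The ball of this radius about $0$ contains exponentially many vectors of $\mathcal L_1=\mathbb Z^p\cap H$.

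These theorems give exponential rates. They do not give asymptotic formulas, nor a bound for an individual sum $S(g)$. Also, (1.5) loses a factor $p^{(\varepsilon+o(1))k}$ in degree $k=p^{1-\varepsilon}$, which we expect to be unnecessary.

**Conjecture 1.1.** *For each $\varepsilon>0$ and all sufficiently large primes $p$, we have $J_{s,k}\leq p^{\varepsilon k}\max\{D_s,p^{2s-k}\}$ whenever $1\leq k,s\leq p-1$.*

The proofs build on three ideas from coding theory. Interpolation with "hidden derivatives", in which the $j$-th derivative has weight $j$, is due to [BCPZZ]; see also the exposition [HKS]. Counting the solutions of the resulting differential equation by their initial values is due to Kopparty [K]. Multiplicities that depend on the probability of each symbol were used by Koetter and Vardy [KV].

We apply these ideas to the partial fractions $\sum_av_a/(x-a)$ familiar from Goppa codes. In this setting the unknowns and the conditions can be compared exactly by a generating function, even with $p^{1-o(1)}$ derivatives, and this is what gives the sharp exponents. We also need a count of solutions that remains valid when the degree of the equation exceeds $p$.

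Section 2 contains the main lemmas and the proof of Theorem 1.1. Sections 3 and 4 deduce Theorems 1.2 and 1.3 from the same lemmas.

## 2. Proof of Theorem 1.1

From now on $p>100$. We identify $\mathbb F_p$ with $\{0,\ldots,p-1\}$ and use the convention $0^0=1$. For $1\leq m\leq p-1$, let
$$K_m=\Big\{v\in\mathbb F_p^{\,p}:\ \sum_{a=0}^{p-1}v_aa^j=0\ \text{ for }0\leq j<m\Big\}.$$
By a *weight* we mean a function
$$w(v)=\prod_{a=0}^{p-1}w_a(v_a)$$
on $\mathbb F_p^{\,p}$, where each $w_a:\mathbb F_p\to[0,1]$ satisfies $\sum_cw_a(c)\leq1$.

**Lemma 2.1.** *Let $c\in\mathbb Z^p$ and $1\leq m\leq p-1$. Then $\lambda^m\mid\sum_ac_a\zeta_p^a$ if and only if $c$ modulo $p$ lies in $K_m$.*

*Proof.* Sending $\zeta_p$ to $x$ identifies $\mathbb Z[\zeta_p]/(\lambda^m)$ with $\mathbb F_p[x]/((x-1)^m)$. Moreover,
$$\sum_ac_ax^a=\sum_j(x-1)^j\sum_ac_a\binom aj .$$
The functions $a\mapsto\binom aj$ with $j<m$ span the same space over $\mathbb F_p$ as the functions $a\mapsto a^j$ with $j<m$. $\square$

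Put $T=x^p-x$. For $v\in\mathbb F_p^{\,p}$ and $1\leq j\leq p-1$, define
$$y_j(v)=\sum_{a=0}^{p-1}\frac{v_a}{(x-a)^j}\in\mathbb F_p(x),\qquad P_j(v)=T^jy_j(v)\in\mathbb F_p[x].$$
For $F\in\mathbb F_p[x,Y_1,\ldots,Y_d]$, we write $F[v]=F(x,y_1(v),\ldots,y_d(v))$.

**Lemma 2.2.** *If $v\in K_m$ and $1\leq j\leq p-1$, then*
$$\deg P_j(v)\leq pj-j-m,$$
*and for each $a\in\mathbb F_p$,*
$$P_j(v)\equiv(-1)^jv_a\quad(\mathrm{mod}\ (x-a)^j).$$

*Proof.* The expansion at infinity is
$$y_j(v)=\sum_{i\geq0}\binom{i+j-1}{i}x^{-i-j}\sum_av_aa^i .$$
The terms with $i<m$ vanish, which gives the degree bound.

With $t=x-a$ we have $T=t^p-t$. The term of $P_j(v)$ indexed by $a$ is $v_a(t^{p-1}-1)^j$, and all other terms are divisible by $t^j$. $\square$

**Lemma 2.3.** *Let $1\leq d,m\leq p-1$, and let $w$ be a weight. There is a nonzero $F\in\mathbb F_p[x,Y_1,\ldots,Y_d]$, of degree at most $p^5$ in $x$ and total degree at most $p^3$ in the $Y_j$, such that*
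$$F[v]=0\quad\text{for every }v\in K_m\text{ with }w(v)\geq d^{-m}.$$

*Proof.* (i) We first fix the parameters. Only pairs $(a,c)$ with $w_a(c)>0$ will be considered. Set
$$\ell_a(c)=\lceil-2p\log w_a(c)\rceil\geq0,\qquad B=\lfloor2pm\log d\rfloor+p,\qquad\rho=e^{-1/(2p)}.$$
Then
$$\sum_c\rho^{\ell_a(c)}\leq1\quad\text{for each }a,\tag{2.1}$$
and
$$\sum_a\ell_a(v_a)\leq B\quad\text{whenever }w(v)\geq d^{-m}.\tag{2.2}$$

For a vector $\alpha=(\alpha_1,\ldots,\alpha_d)$ of nonnegative integers, let $\|\alpha\|=\sum_jj\alpha_j$. For $h\in\mathbb Z$, define
$$A(h)=\sum_\alpha\max\{0,\,h-\|\alpha\|\}$$
and
$$\Delta_\alpha(h)=ph-B-\sum_{j=1}^d\alpha_j(pj-j-m)=p(h-\|\alpha\|)+\sum_{j=1}^d(m+j)\alpha_j-B .$$
The first expression shows that $\Delta_\alpha(h)\leq ph$. Finally, let
$$U(h)=\sum_{\|\alpha\|\leq h}\Delta_\alpha(h),\qquad W(h)=\sum_{a,c}A(h-\ell_a(c))\geq0 .$$
In step (iii), $U(h)$ will bound the number of unknowns from below, and $W(h)$ will bound the number of conditions from above.

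(ii) We claim that $U(h)>W(h)$ for some $h$ with $0\leq h\leq p^3$.

Let $Z=\sum_\alpha\rho^{\|\alpha\|}=\prod_{j=1}^d(1-\rho^j)^{-1}$. Since $A(h)=0$ for $h\leq0$, (2.1) gives
$$\sum_{h\geq0}W(h)\rho^h\leq p\sum_{h\geq0}A(h)\rho^h .$$
On the other hand,
$$U(h)=pA(h)+\sum_{\|\alpha\|\leq h}\Big(\sum_j(m+j)\alpha_j-B\Big),$$
and $\sum_\alpha\alpha_j\rho^{\|\alpha\|}=Z\rho^j/(1-\rho^j)$. Therefore
$$\sum_{h\geq0}(U(h)-W(h))\rho^h\geq\frac Z{1-\rho}\bigg(\sum_{j=1}^d\frac{m+j}{e^{j/(2p)}-1}-B\bigg).\tag{2.3}$$
We have $1/(e^u-1)\geq1/u-1/2$ for $u>0$, and $m+j\leq2p-2$. Hence
$$\sum_{j=1}^d\frac{m+j}{e^{j/(2p)}-1}\geq2pm\sum_{j=1}^d\frac1j+(p+1)d\geq B+1 .$$
So the left side of (2.3) is at least $1$.

For $h>p^3$ we have
$$U(h)\leq ph(h+1)^d\leq(h+1)^{p+1}\leq e^{h/(4p)},$$
where the last step uses $p>100$. The terms of (2.3) with $h>p^3$ thus contribute at most
$$\sum_{h>p^3}e^{-h/(4p)}\leq4p\,e^{-p^2/4}<1 .$$
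Some term with $h\leq p^3$ must be positive, as claimed. Fix such an $h$.

(iii) Consider the polynomials
$$\Phi(x,Y)=\sum_{\|\alpha\|\leq h}u_\alpha(x)Y_1^{\alpha_1}\cdots Y_d^{\alpha_d},\qquad u_\alpha\in\mathbb F_p[x],\quad\deg u_\alpha<\Delta_\alpha(h),$$
with $u_\alpha=0$ if $\Delta_\alpha(h)\leq0$. They form a vector space of dimension at least $U(h)$.

For each pair $(a,c)$ with $\ell_a(c)<h$, we require that
$$t^{\,h-\ell_a(c)}\ \text{ divides }\ \Phi\big(a+t,\ -c+tZ_1,\ c+t^2Z_2,\ \ldots,\ (-1)^dc+t^dZ_d\big)\tag{2.4}$$
in $\mathbb F_p[t,Z_1,\ldots,Z_d]$. A monomial $t^iZ_1^{\gamma_1}\cdots Z_d^{\gamma_d}$ can occur in this polynomial only if $i\geq\|\gamma\|$. So (2.4) imposes one homogeneous linear condition for each $(i,\gamma)$ with $\|\gamma\|\leq i<h-\ell_a(c)$, and there are $A(h-\ell_a(c))$ such pairs. The total number of conditions is $W(h)<U(h)$. Hence some $\Phi\neq0$ satisfies all of them.

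Let $v\in K_m$ with $w(v)\geq d^{-m}$, and put $G=\Phi(x,P_1(v),\ldots,P_d(v))\in\mathbb F_p[x]$. By the degree bound in Lemma 2.2 and the definition of $\Delta_\alpha(h)$,
$$\deg G<ph-B .$$
By the congruence in Lemma 2.2 and by (2.4), $G$ vanishes at each $a\in\mathbb F_p$ to order at least $h-\ell_a(v_a)$. By (2.2), these orders add up to at least $ph-B$. Thus $G=0$.

Take $F(x,Y)=\Phi(x,TY_1,\ldots,T^dY_d)$. It is nonzero, and $F[v]=G=0$. Its total degree in the $Y_j$ is at most $h\leq p^3$, and its degree in $x$ is at most $2ph\leq p^5$. $\square$

**Lemma 2.4.** *Let $1\leq d\leq p-1$. Let $F\in\mathbb F_p[x,Y_1,\ldots,Y_d]$ be nonzero, of degree at most $p^5$ in $x$ and total degree at most $p^3$ in the $Y_j$. Then $F[v]=0$ for at most $p^{15d}$ vectors $v\in\mathbb F_p^{\,p}$.*

*Proof.* We construct nonzero polynomials $F_0=F,F_1,\ldots$, stopping when no $Y_j$ occurs. Given $F_k$, there are two cases.

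(a) Some $\partial F_k/\partial Y_j$ is nonzero. Let $i$ be the largest such $j$, and put $F_{k+1}=\partial F_k/\partial Y_i$.

(b) All $\partial F_k/\partial Y_j$ vanish. Then $F_k=\sum_{l=0}^{p-1}x^lG_l^p$ with $G_l\in\mathbb F_p[x,Y_1,\ldots,Y_d]$. Let $F_{k+1}$ be a nonzero $G_l$.

Each step lowers the total degree in the $Y_j$ and does not raise the degree in $x$. After at most $p^3$ steps we reach a nonzero element of $\mathbb F_p[x]$.

In case (b), $F_k[v]=0$ implies $F_{k+1}[v]=0$, because $1,x,\ldots,x^{p-1}$ are linearly independent over $\mathbb F_p(x^p)$. So for each $v$ with $F[v]=0$ there is a step $k$ of type (a) such that
$$F_k[v]=0\qquad\text{and}\qquad F_{k+1}[v]\neq0 .$$
Now $T^{dp^3}F_{k+1}[v]$ is a nonzero polynomial of degree at most $2p^5$. Hence there is a point $\xi\in\mathbb F_{p^6}\setminus\mathbb F_p$ at which $F_{k+1}[v]$ does not vanish. Choose such $k$ and $\xi$, and attach to $v$ the data
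$$\big(k,\ \xi,\ y_1(v)(\xi),\ \ldots,\ y_d(v)(\xi)\big).$$
There are at most $p^{3+6+6d}\leq p^{15d}$ possibilities for these data. It remains to show that they determine $v$.

Suppose that $v\neq v'$ have the same data, and put $\delta_j=y_j(v'-v)$. The function $\delta_1$ is the quotient by $T$ of a nonzero polynomial of degree less than $p$. So its order $\nu$ at $\xi$ is at most $p-1$. We have
$$(j-1)!\,\delta_j=(-1)^{j-1}\frac{d^{j-1}\delta_1}{dx^{j-1}},$$
and $\delta_j(\xi)=0$ for $1\leq j\leq d$. As $\nu<p$, it follows that $\nu\geq d$ and that $\delta_j$ has order exactly $\nu-j+1\geq1$ at $\xi$.

Let $i$ be the index used in step $k$. By its maximality, $F_k$ is a polynomial in $x,Y_1,\ldots,Y_i$ and $Y_{i+1}^p,\ldots,Y_d^p$. Each of
$$\delta_1,\ \ldots,\ \delta_{i-1},\qquad\delta_i^2,\qquad\delta_{i+1}^p,\ \ldots,\ \delta_d^p$$
has order at least $\nu-i+2$ at $\xi$. Expanding in the local ring at $\xi$, we obtain
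$$0=F_k[v']-F_k[v]\equiv F_{k+1}[v]\,\delta_i\quad(\mathrm{mod}\ (x-\xi)^{\nu-i+2}).$$
But $F_{k+1}[v]\,\delta_i$ has order exactly $\nu-i+1$. This contradiction proves the lemma. $\square$

**Lemma 2.5.** *Let $1\leq m\leq p-1$ and $d=\lceil m/\log p\rceil$, and let $w$ be a weight. Call $v$ heavy if $w(v)\geq d^{-m}$, and light otherwise. Then every coset $\mathcal C$ of $K_m$ satisfies*
$$\#\{v\in\mathcal C:v\text{ heavy}\}\leq p^{-2}E_p(m),\qquad\sum_{v\in\mathcal C,\ v\text{ light}}w(v)\leq p^{-2}E_p(m)\,p^{-m}.$$

*Proof.* A translate of a weight is a weight. So Lemmas 2.3 and 2.4 show that, for every weight, each coset contains at most
$$L=p^{15d}\leq p^{15}e^{15m}$$
heavy vectors. This gives the first inequality.

For the second, put $w_{\geq j}(v)=\prod_{a=j}^{p-1}w_a(v_a)$, so that $w_{\geq p}(v)=1$. If $v$ is light, there is a $j\in\{0,\ldots,p-1\}$ with
$$w_{\geq j}(v)<d^{-m}\leq w_{\geq j+1}(v).\tag{2.5}$$
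Fix $j$ and $v_0,\ldots,v_j$, and replace $w_0,\ldots,w_j$ by the point masses at $v_0,\ldots,v_j$. Every $v\in\mathcal C$ with these initial entries that satisfies (2.5) is heavy for the new weight. So there are at most $L$ such $v$, and each of them has
$$w(v)\leq d^{-m}\prod_{a<j}w_a(v_a).$$
Summing over $v_0,\ldots,v_{j-1}$, then over $v_j$ and $j$, we find that the light vectors of $\mathcal C$ have total weight at most
$$p^2Ld^{-m}\leq p^{17}\Big(\frac{e^{15}\log p}{m}\Big)^m=p^{-2}E_p(m)\,p^{-m}.\qquad\square$$

*Proof of Theorem 1.1.* We have $1\leq m\leq p-1$, and $\lambda^n/(p^b\lambda^m)$ is a unit. For integers $c_a$, the sum $\sum_ac_a\zeta_p^a$ is divisible by $p^j$ exactly when all the $c_a$ are congruent modulo $p^j$.

It follows that $\sum_aX_a\zeta_p^a$ is divisible by $p^{b+1}$, and hence by $\lambda^n$, with probability at least $\beta_{b+1}^p$. It is divisible by $p^b$ with probability at least $\beta_b^p$, and the multiples of $p^b$ form $p^m$ classes modulo $\lambda^n$. Therefore $Q_p(n)\geq M$.

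For the upper bound, write $\alpha=\sum_ac_a\zeta_p^a$ with $c_a\in\mathbb Z$, and suppose that $\sum_aX_a\zeta_p^a\equiv\alpha\ (\mathrm{mod}\ \lambda^n)$. Then there is a $u\in\{0,\ldots,p^b-1\}$ such that
$$X_a=c_a+u+p^bv_a\quad\text{with }v_a\in\mathbb Z\qquad(0\leq a\leq p-1).$$
Moreover $\lambda^m\mid\sum_av_a\zeta_p^a$, so $v$ modulo $p$ lies in $K_m$ by Lemma 2.1.

For fixed $u$, define
$$w_a(c)=\beta_b^{-1}\,\mathbb P\big(X\equiv c_a+u+p^bc\ \ (\mathrm{mod}\ p^{b+1})\big)\qquad(c\in\mathbb F_p).$$
This gives a weight $w$ with $w(v)\leq(\beta_{b+1}/\beta_b)^p$ for all $v$. By Lemma 2.5, the probability of the congruence with this value of $u$ is
$$\beta_b^p\sum_{v\in K_m}w(v)\leq p^{-2}E_p(m)\big(\beta_{b+1}^p+\beta_b^p\,p^{-m}\big)\leq E_p(m)M .$$
Summing over the $p^b$ values of $u$ gives (1.1). $\square$

## 3. Proof of Theorem 1.2

*Proof of Theorem 1.2.* Clearly $J_{s,k}\geq D_s$, and $J_{s,k}\geq p^{2s-k}$ by the Cauchy–Schwarz inequality.

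Choose $(x_1,\ldots,x_s)\in\mathbb F_p^s$ uniformly, and let $v_a$ be the number of $i$ with $x_i=a$. As $s<p$, no information is lost by regarding $v$ as an element of $\mathbb F_p^{\,p}$. On its support, the law of $v$ is
$$\mu(v)=\frac{s!}{p^s\prod_av_a!}.$$
Partition the support into blocks $\mathcal B$ according to the values of $\sum_av_aa^j$ for $1\leq j\leq k$. Since $\sum_av_a=s$, each block lies in a coset of $K_k$. Also,
$$J_{s,k}=p^{2s}\sum_{\mathcal B}\mu(\mathcal B)^2,\qquad D_s=p^{2s}\sum_v\mu(v)^2 .$$

Take the weight given by $w_a(c)=e^{-s/p}(s/p)^c/c!$ for $0\leq c\leq p-1$. On the support of $\mu$,
$$\mu(v)=\frac{s!\,e^s}{s^s}\,w(v)\leq e\sqrt s\,w(v)\leq p\,w(v).$$
Apply Lemma 2.5 with $m=k$, and write $\mu(\mathcal B)=h_{\mathcal B}+l_{\mathcal B}$ for the contributions of the heavy and light vectors. By the first inequality of that lemma and Cauchy–Schwarz,
$$\sum_{\mathcal B}h_{\mathcal B}^2\leq p^{-2}E_p(k)\sum_v\mu(v)^2 .$$
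By the second inequality, and since $\sum_{\mathcal B}l_{\mathcal B}\leq1$,
$$\sum_{\mathcal B}l_{\mathcal B}^2\leq\max_{\mathcal B}l_{\mathcal B}\leq p^{-1}E_p(k)\,p^{-k}.$$
Consequently
$$J_{s,k}\leq2E_p(k)\big(p^{-2}D_s+p^{-1}p^{2s-k}\big),$$
which implies (1.5). $\square$

## 4. Proof of Theorem 1.3

The following facts about Craig's lattices are known (cf. [CS, Chapter 8] and [BB]). We include the short proof.

**Lemma 4.1.** *For $n\in\mathbb Z^+$,*
$$\mathcal L_n=\Big\{c\in\mathbb Z^p\cap H:\ \lambda^n\ \Big|\ \sum_ac_a\zeta_p^a\Big\}.$$
*This lattice has covolume $p^{n-1/2}$ and is similar to $\mathcal L_{n+(p-1)/2}$.*

*Proof.* Identify $\mathbb Z^p$ with $\mathbb Z[x]/(x^p-1)$. Then $\mathcal L_n$ is the ideal generated by $(1-x)^n$, and $\mathcal L_1=\mathbb Z^p\cap H$ has covolume $\sqrt p$. Evaluation at $\zeta_p$ is injective on $\mathcal L_1$ and maps $\mathcal L_n$ onto $\lambda^n\mathbb Z[\zeta_p]$. This gives the description of $\mathcal L_n$ and its covolume.

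Let $\gamma(x)=\sum_a\left(\frac ap\right)x^a$. For $p\nmid j$, the Gauss sum $\gamma(\zeta_p^j)$ has square $\pm p$. By Parseval's identity, multiplication by $\gamma$ scales all lengths in $H$ by $\sqrt p$. Since $\gamma(\zeta_p)/\lambda^{(p-1)/2}$ is a unit, it maps $\mathcal L_n$ onto $\mathcal L_{n+(p-1)/2}$. $\square$

*Proof of Theorem 1.3.* The average number of lattice points in a ball of radius $R$, taken over all centres, is $V_n(R)$. This gives the lower bound in (1.6).

For the upper bound, Lemma 4.1 allows us to assume $n=m$. The hypotheses imply $E_p(m)=e^{o(p)}$. Write $R=\sigma\sqrt p$. By Stirling's formula,
$$V_m(R)=\big(\sqrt{2\pi e}\,\sigma\big)^{p-1}p^{-m+O(1)}.\tag{4.1}$$
Define $R_0=\sigma_0\sqrt p$ by $V_m(R_0)=1$. Then $\sigma_0\sim p^{m/(p-1)}/\sqrt{2\pi e}$, so $\sigma_0\to\infty$ and $\sigma_0=p^{o(1)}$.

Suppose first that $R_0\leq R\leq R_0\log p$, and let $z\in H$ be the centre of the ball. Put $\theta=1+\sqrt{2\pi}\,\sigma$ and
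$$w_a(c)=\frac1\theta\sum_{u\equiv c\ (\mathrm{mod}\ p)}e^{-(u-z_a)^2/(2\sigma^2)}\qquad(c\in\mathbb F_p).$$
The sum over $\mathbb Z$ of a nonnegative unimodal function is at most its maximum plus its integral. So these functions define a weight $w$.

For large $p$ we have $R<p/2$, and the points of $\mathcal L_m$ in the ball are distinct modulo $p$. Their reductions lie in $K_m$ by Lemmas 4.1 and 2.1. Each has weight at least $e^{-p/2}\theta^{-p}$. By Lemma 2.5, their number is at most
$$E_p(m)\big(1+p^{-m}e^{p/2}\theta^p\big).$$
In the present range, $\sigma\to\infty$ and $\sigma=p^{o(1)}$ uniformly. Hence (4.1) gives
$$p^{-m}e^{p/2}\theta^p=e^{o(p)}V_m(R).$$
This proves (1.6) for $R_0\leq R\leq R_0\log p$. In particular $N_m(R_0)=e^{o(p)}$, which also settles the case $R<R_0$.

Finally, let $R>R_0\log p$. Place a ball of radius $R_0$ around each lattice point in a given ball of radius $R$. These small balls lie in a ball of radius $R+R_0$, and they cover no point more than $N_m(R_0)$ times. Comparing volumes, we get
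$$N_m(R)\leq N_m(R_0)\,V_m(R+R_0)\leq N_m(R_0)\Big(1+\frac1{\log p}\Big)^{p}V_m(R)=e^{o(p)}V_m(R).$$
This establishes (1.6) for all $R>0$. $\square$
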